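# Well-posed initial data for integrable quad-equations: a criterion for arbitrary vertex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Veselov determined which *connected* subgraphs of a quad-graph carry well-posed initial data for the integrable quad-equations. We remove the connectedness assumption. Let the quad-graph have $N$ strips. A vertex set is well-posed for all equations of the Adler–Bobenko–Suris list if and only if it has $N+1$ elements and generates the $N$-cube under the rule "three vertices of a square or tetrahedron give the fourth". The condition is already necessary for Q4 alone, or for lattice mKdV alone. It is equivalent to the unimodularity of a family of 0/1 matrices, and it can be tested in polynomial time.

## 1. Setting and results

Let $\Gamma$ be a finite quad-graph homeomorphic to a disc. A *strip* is a class of edges under the equivalence generated by being opposite in a face. We assume that no strip crosses itself, and we number the strips $1,\dots,N$. Strip $i$ carries a label $\alpha_i$. Each face carries the equation
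$$Q(x,x_i,x_j,x_{ij};\alpha_i,\alpha_j)=0$$
for the values in $\mathbb P^1$ at its vertices, where $Q$ belongs to the ABS list [2]. Thus $Q$ is multi-affine, has the symmetries of the square, is 3D consistent, and has the tetrahedron property.

The labels are *admissible* if, for all $i\ne j$, the polynomial $Q(\,\cdot\,;\alpha_i,\alpha_j)$ is irreducible and involves all four variables. Generic labels are admissible.

As in [1], a solution is *nonsingular* if on every face any three of its values determine the fourth. A set $S\subset V(\Gamma)$ is *well-posed* if generic values on $S$ extend to exactly one nonsingular solution.

### Previous results

Adler and Veselov [1, Theorem 2 and the remark after its proof] showed that a connected subgraph is well-posed if and only if every strip meets it in exactly one edge. See also [3, §4.4]. They noted that such a subgraph need not exist, and asked how to describe the general solution in that case.

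Van der Kamp [4] showed by examples that connectedness is too restrictive, and found the right number of initial values, here $N+1$. He constructed well-posed sets on rhombic-embeddable quad-graphs and on the example from [1]. He also showed that, in his more general setting, well-posedness has no local criterion. I know of no earlier criterion that decides well-posedness for an arbitrary vertex set.

### New results

Put $n=N+1$, $I=\{0,1,\dots,N\}$ and
$$H=\Big\{v\in\mathbb F_2^{I}:\ \sum_i v_i=0\Big\}.$$
Dropping the coordinate $v_0$ identifies $H$ with the $N$-cube.

Fix a base vertex of $\Gamma$. The *code* of a vertex is the point $v\in H$ whose coordinate $v_i$, for $i\ge1$, counts modulo 2 the edges of strip $i$ on a walk from the base vertex. It does not depend on the walk. We use the same letter for a vertex and its code.

A *tetrahedron* of $H$ is a set
$$\{v,\ v+e_i+e_j,\ v+e_i+e_k,\ v+e_j+e_k\},\qquad i,j,k\in I\text{ distinct}.$$
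If $0\in\{i,j,k\}$, this is a square of the $N$-cube. Otherwise it is one of the two tetrahedra inscribed in a 3-face. A subset of $H$ is *closed* if it never contains exactly three points of a tetrahedron. Let $\langle S\rangle$ be the smallest closed set containing $S$. This is an instance of hypergraph bootstrap percolation [5].

Call $S$ a **Cauchy set** if $|S|=n$ and $\langle S\rangle=H$.

For $J\subset I$, let $y_J(v)\in\{0,1\}\subset\mathbb Z$ be the parity of $\sum_{i\in J}v_i$. For an ordering $\sigma=(i_1,\dots,i_n)$ of $I$, put $J_k=\{i_1,\dots,i_k\}$. When $|S|=n$, let $W_\sigma(S)$ be the $n\times n$ matrix with rows
$$\big(1,\ y_{J_1}(v),\ \dots,\ y_{J_{n-1}}(v)\big),\qquad v\in S .$$

We write $\mathrm{H3}^0$ (lattice mKdV) and $\mathrm{Q3}^0$ for H3 and Q3 with $\delta=0$.

**Theorem 1.** For any $S\subset V(\Gamma)$ the following are equivalent.

- **(a)** $S$ is well-posed for every ABS equation and all admissible labels.
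- **(b)** $S$ is well-posed for at least one of $\mathrm{H3}^0$, $\mathrm{Q3}^0$, Q4 with generic parameters (for Q4 these include the modulus).
- **(c)** $S$ is a Cauchy set.
- **(d)** $|S|=n$ and $\det W_\sigma(S)=\pm1$ for every ordering $\sigma$.

These conditions can be decided in polynomial time.

**Theorem 2.**

1. Every $\Gamma$ contains a Cauchy set $S_0$ with the following property. For every ABS equation with admissible labels, restriction to $S_0$ identifies the variety of nonsingular solutions with a nonempty Zariski-open subset of $(\mathbb P^1)^n$.
2. Take $\mathrm{H3}^0$, $\mathrm{Q3}^0$ or Q4 with generic parameters, and let $|S|=n$. The number $d(S)$ of nonsingular solutions with generic data on $S$ is at least $\max_\sigma|\det W_\sigma(S)|$. It is even if these determinants are even.
3. Take any single ABS equation with generic labels. Then $S$ is a Cauchy set if and only if it is well-posed and $\det W_\sigma(S)=\pm1$ for at least one $\sigma$.

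Closed strips and multiple crossings are allowed throughout. In particular, part 1 answers the question of [1] for admissible labels.

**Scope.** Admissibility is required for all pairs of strips, including pairs that do not cross. Repeated labels, which the statement in [1] allows, are not treated. For an equation not listed in (b), such as dpKdV, I do not know whether the determinant hypothesis in Theorem 2(3) can be dropped.

The main work is to prove necessity. Section 3 proves (c)⇒(a), and (a)⇒(b) is trivial. Section 4 proves (b)⇒(d). Sections 5–7 prove (d)⇒(c).

## 2. Preliminaries

Call the points of $H$ *even* and the other points of $\mathbb F_2^I$ *odd*. The *neighbours* of an odd point $z$ are the $n$ points $z+e_i$, and they form its *star*. The *cell* of $z$ with respect to $K\subset H$ is the subcube
$$z+\operatorname{span}\{e_d:\ z+e_d\in K\}.$$

**Lemma 3.** A set $K$ is closed if and only if it contains the even points of all its cells. In that case, any odd point in the cell of $z$ has the same cell as $z$. In particular, stars are Cauchy sets.

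*Proof.* Three points of a tetrahedron are neighbours of one odd point, whose cell contains the fourth. This proves "if".

Conversely, let $K$ be closed, and take an even point of the cell of $z$ at distance at least 3 from $z$. Choose three coordinates in which it differs from $z$. The other three points of the corresponding tetrahedron lie in the cell and are closer to $z$. By induction on the distance, the point lies in $K$.

Finally, if $z'$ is an odd point in the cell of $z$, then the cell of $z'$ contains that of $z$. So it contains $z$, and the reverse inclusion follows by symmetry. ∎

Put $\chi_J=(-1)^{y_J}=1-2y_J$ and $\chi_i=\chi_{\{i\}}$. On $H$ we have $\chi_I=1$ and $\chi_{I\setminus J}=\chi_J$. The matrix with columns $\chi_{J_0},\dots,\chi_{J_{n-1}}$ and rows indexed by $S$ has determinant $(-2)^{n-1}\det W_\sigma(S)$. We use three consequences.

- **(W1)** $|\det W_\sigma(S)|$ is invariant under translations of $S$, which change signs of columns. It is also invariant under moving $i_1$ to the end of $\sigma$, which permutes the characters cyclically and multiplies them all by $\chi_{i_1}$.
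- **(W2)** $\det W_\sigma(S)$ is odd if and only if $S$ is an affine basis of $H$ over $\mathbb F_2$. Indeed, $y_{J_1},\dots,y_{J_{n-1}}$ are linear coordinates on $H$. We then call $S$ a *basis*.
- **(W3)** A star has $\det W_\sigma=\pm1$ for all $\sigma$. Indeed, $\chi_J(z+e_i)=\chi_J(z)\chi_J(e_i)$, and the indicator vectors of $J_1,\dots,J_n$ form a basis of $\mathbb Z^I$.

## 3. The solution space and sufficiency

Fix an ABS equation and admissible labels.

We first recall the generic solution on the $N$-cube, used in [1]. Put $n$ independent variables on a monotone path between two opposite vertices, and let $\mathbb K$ be the field they generate. Moving the path across a square is a birational change of variables, because $Q$ is irreducible. By 3D consistency these changes are compatible. They give elements $X_v\in\mathbb K$, $v\in H$, satisfying the equations on all squares.

On a square, any three of the $X_v$ are algebraically independent, and the fourth is a rational function of them. On a 3-face, the tetrahedron property makes the value at a vertex a rational function of the values at the three neighbours of the opposite vertex. Hence
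$$X_w\in\mathbb C(X_v:v\in S)\quad\text{for all }w\in\langle S\rangle. \tag{1}$$
In particular, the values on any Cauchy set generate $\mathbb K$ and are algebraically independent.

We must show that $\Gamma$ has no other components of nonsingular solutions.

*Proof of Theorem 2(1).* Take a walk $w_0,w_1,\dots$ visiting all vertices. It crosses every strip. Let $S_0$ consist of $w_0$ and, for each strip, the vertex reached when the walk first crosses that strip.

By induction, $\langle S_0\rangle$ contains the face of the $N$-cube through $w_0$ spanned by the strips crossed so far. For the inductive step, apply Lemma 3 to the odd point $w_t+e_0$, where $w_tw_{t+1}$ is a first crossing. So $S_0$ is a Cauchy set.

Let $x$ be a nonsingular solution. We use the zero curvature representation coming from consistency [2, 3]. For an edge $uv$ of strip $k$, the relation
$$Q(x_u,x_v,z,z';\alpha_k,\lambda)=0$$
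defines a $2\times2$ matrix $L_{uv}(\lambda)$ sending $z$ to $z'$. By [2, Proposition 5], its determinant has the form $\kappa(\alpha_k,\lambda)\,h(x_u,x_v;\alpha_k)$.

Here $h\neq0$. Otherwise the equation of a face containing $uv$ would factor as $f(z)g(z')=0$, and $x$ would be singular. Also $\kappa(\alpha_k,\alpha_i)\ne0$ for $i\neq k$, by irreducibility. So $L_{uv}(\lambda)$ is invertible for generic $\lambda$ and for $\lambda=\alpha_i$ with $i\ne k$.

The two matrix products around a face are proportional at a generic point of the irreducible hypersurface $Q=0$, hence at every point of it. Since $\Gamma$ is simply connected, transport around any closed walk is trivial in $PGL_2$ for generic $\lambda$. By continuity it is also trivial at $\lambda=\alpha_i$, provided the walk avoids strip $i$.

Let $w_sw_{s+1}$ and $w_tw_{t+1}$ be consecutive crossings of strip $i$. The vertices $w_{s+1}$ and $w_t$ are joined by a walk along one side of that strip. By the face equations, transport along it at $\lambda=\alpha_i$ sends $x_{w_s}$ to $x_{w_{t+1}}$. Therefore
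$$x_{w_{t+1}}=L_{w_{t-1}w_t}(\alpha_i)\cdots L_{w_{s+1}w_{s+2}}(\alpha_i)\,x_{w_s}. \tag{2}$$

Formula (2) recursively computes all values along the walk from those on $S_0$. It defines a morphism $\Psi$ on the open set $\Omega\subset(\mathbb P^1)^{S_0}$ where no factor $h$ met along the walk vanishes. Every nonsingular solution restricts to a point of $\Omega$ and is recovered from it by $\Psi$.

The generic solution $X$ shows that $\Psi$ gives a single-valued solution on a dense subset of $\Omega$, hence on all of $\Omega$. Nonsingularity is an open condition, so the claim follows. ∎

Thus the nonsingular solutions form an irreducible variety $\mathcal N$ of dimension $n$, with function field $\mathbb K$. A set $S$ is well-posed exactly when the restriction $\mathcal N\to(\mathbb P^1)^S$ is birational. This forces $|S|=n$. By (1), it holds for every Cauchy set. This proves **(c)⇒(a)**.

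For $|S|=n$, let $\Phi$ be the rational map taking the values at the origin of the $N$-cube and its $N$ adjacent vertices to the values on $S$. These $n$ vertices form a star. So $d(S)$ is the degree of $\Phi$, taken to be zero if $\Phi$ is not dominant.

## 4. Well-posedness forces unimodularity

The three equations in (b) have the form
$$u_i(xx_i+x_jx_{ij})-u_j(xx_j+x_ix_{ij})-r_{ij}(xx_{ij}+x_ix_j)+s_{ij}(1+xx_ix_jx_{ij})=0, \tag{3}$$
with the following coefficients.

- $\mathrm{H3}^0$: $u_i=a_i$ and $r_{ij}=s_{ij}=0$.
- $\mathrm{Q3}^0$: $u_i=a_i-a_i^{-1}$, $r_{ij}=a_i/a_j-a_j/a_i$ and $s_{ij}=0$.
- Q4, in Hietarinta's form [6]: the labels are points $(u_i,U_i)$ with $U_i^2=1-\gamma u_i^2+u_i^4$, and
$$r_{ij}=\frac{u_iU_j-u_jU_i}{1-u_i^2u_j^2},\qquad s_{ij}=u_iu_jr_{ij}.$$

Each parameter space is irreducible, and $d(S)$ is constant on a dense Zariski-open subset of it.

*Proof of Theorem 2(2).* **Parity.** Suppose the determinants are even. By (W2), there is a nonempty $J\subset\{1,\dots,N\}$ such that $\chi_J$ takes a constant value $c=\pm1$ on $S$. Put $\theta_i=-1$ for $i\in J$ and $\theta_i=1$ otherwise. Choose parameters with
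$$\bar u_i=\theta_iu_i,\qquad \bar r_{ij}=\theta_i\theta_jr_{ij},\qquad \bar s_{ij}=s_{ij}.$$

For $\mathrm{H3}^0$ and $\mathrm{Q3}^0$, take $a_i$ imaginary for $i\in J$ and real otherwise. For Q4, take $\gamma<-2$ real and $u_i,U_i$ real for $i\notin J$. For $i\in J$ take $u_i=t_i\sqrt{-1}$ with $t_i$ real and near 1, so that $U_i$ is imaginary. In each case these parameters are Zariski dense, so they can be chosen generic.

Define an involution by
$$x_v\longmapsto \frac{c\,\chi_J(v)}{\bar x_v}.$$
Substituting this into (3) and multiplying by $\bar x\bar x_i\bar x_j\bar x_{ij}$ gives the complex conjugate of (3). So the involution preserves nonsingular solutions.

It fixes all data with $|x_v|=1$ for $v\in S$, and such data are Zariski dense. It fixes no solution. Indeed, an edge of a strip in $J$ has an endpoint $w$ with $c\chi_J(w)=-1$, and $x\mapsto-1/\bar x$ has no fixed point on $\mathbb P^1$. Hence $d(S)$ is even.

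**Lower bound.** By (W1) we may assume that $\sigma$ ends with $0$. Suppose $\det W_\sigma(S)\ne0$.

For $\mathrm{H3}^0$ and $\mathrm{Q3}^0$, put $a_{i_k}=M^{n-k}$ and let $M\to\infty$. If $i$ precedes $j$, equation (3) divided by $u_i$ tends to
$$xx_i+x_jx_{ij}=0. \tag{4}$$
Q4 has the same limit, because it degenerates to $\mathrm{Q3}^0$. To see this, put $u_i=\eta(a_i-a_i^{-1})$ and $\gamma=-1/(4\eta^2)$, divide (3) by $\eta$, and let $\eta\to0$ with $U_i\to(a_i+a_i^{-1})/2$.

Let $|v|$ be the number of $i\geq1$ with $v_i=1$. Direct substitution shows that (4) is solved on the whole cube by
$$x_v=(-1)^{\binom{|v|}{2}}\;t_0\prod_{k=1}^{n-1}t_k^{\,y_{J_k}(v)},\qquad t\in(\mathbb C^*)^n .$$
By (W3), the $t_k$ are coordinates on the torus of nonzero values on the star.

These solutions are nonsingular. So $\Phi$ converges, uniformly on compact subsets of the torus, to a monomial map with exponent matrix $W_\sigma(S)$. That map is an unramified covering of degree $|\det W_\sigma(S)|$.

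By the inverse function theorem, regular preimages persist under small perturbations. Hence, for an open set of parameters, an open set of data has at least $|\det W_\sigma(S)|$ preimages under $\Phi$. ∎

If $d(S)=1$, the determinants are therefore odd and of absolute value at most 1. This proves **(b)⇒(d)**.

## 5. Unimodularity gives a terminal pair

The rest of the proof of Theorem 1 is combinatorial. Let $S\subset H$ be a basis. Note that $n\geq 3$.

A pair $p=\{j,l\}\subset I$ is *crossing* if $(v_j,v_l)$ takes all four values on $S$. Since $S$ is a basis, there is an identity over $\mathbb F_2$,
$$v_jv_l=c+\sum_{i\in I}c_iv_i\qquad(v\in S). \tag{5}$$
The $c_i$ are unique up to adding 1 to all of them. Their values split $I\setminus p$ into two parts $A$ and $B$, which we call the *cut* of $p$.

Write $p\to q$ if $q=\{a,b\}$ with $a\in A$ and $b\in B$. A crossing pair $p$ is *terminal* if there is no crossing pair $q$ with $p\to q$.

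**Lemma 4.** If $S$ satisfies (d), there is a real function $\nu$ on pairs such that $p\to q$ implies $\nu(p)<\nu(q)$. Consequently, if $S$ has a crossing pair, it has a terminal pair.

*Proof.* For every $\sigma$, the functions $\chi_{J_0},\dots,\chi_{J_{n-1}}$ form a basis of the Euclidean space $\mathbb R^S$. If $p=\{i_k,i_{k+1}\}$ is a consecutive pair of $\sigma$, let $\omega^p_\sigma$ be the vector of the dual basis corresponding to $\chi_{J_k}$. Define
$$\nu(p)=\max\{\|\omega_\sigma^p\|:\ p\text{ is consecutive in }\sigma\}.$$

*Step 1: swapping one pair.* Let $p=\{j,l\}=\{i_k,i_{k+1}\}$ and $q=\{i_m,i_{m+1}\}$ be disjoint consecutive pairs, and put $J=J_{k-1}$. Swapping $p$ gives an ordering $\sigma'$. It replaces only one basis vector, namely $\chi_J\chi_j$ by $\chi_J\chi_l$.

Expand $\chi_J\chi_l$ in the old basis. Let $\mu_{pp}$ and $\mu_{pq}$ be the coefficients of $\chi_{J_k}$ and $\chi_{J_m}$. Then $\mu_{pp}=\pm1$, since it is the ratio of two determinants in (d). The dual basis changes by
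$$\omega^q_{\sigma'}=\omega^q_\sigma-\mu_{pp}\,\mu_{pq}\,\omega^p_\sigma. \tag{6}$$

Regard $v_j$ and $v_l$ as integers 0 or 1. Then
$$\chi_J\chi_l=\chi_{J_{k-1}}-\chi_{J_k}+\chi_{J_{k+1}}-4\chi_Jv_jv_l .$$
By (d), we can write $\chi_Jv_jv_l=g_0+\sum_{t=1}^{n-1} g_t\,y_{J_t}$ on $S$ with integers $g_t$. It follows that $\mu_{pq}=2g_m$.

Reducing modulo 2 and comparing with (5) gives $g_m\equiv c_{i_m}+c_{i_{m+1}}$. So $\mu_{pq}$ is always an even integer, and it is nonzero if $p\to q$.

*Step 2: swapping both pairs.* This multiplies the determinant by $\mu_{pp}\mu_{qq}-\mu_{pq}\mu_{qp}$, which must be $\pm1$. So $\mu_{pq}\mu_{qp}\in\{0,\pm2\}$. This product is divisible by 4, so it is zero.

Thus $p\to q$ implies $\mu_{qp}=0$. By (6), with the roles of $p$ and $q$ exchanged, **swapping $q$ does not change $\omega^p$ when $p\to q$**.

*Step 3: comparing norms.* Let $p\to q$, and choose $\sigma$ attaining $\nu(p)$. Rotating $\sigma$ as in (W1) changes only the signs of the entries of the dual vectors. So we may assume that $p$ occupies the first two places.

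The remaining places hold a shuffle of an ordering of $A$ with an ordering of $B$. By Step 2, all shuffles of these two orderings give the same vector $\omega^p$. Since $q$ has one element in each part, one of these shuffles makes $q$ consecutive. For that ordering, (6) gives
$$2\nu(p)\le|\mu_{pq}|\,\|\omega^p_\sigma\|=\|\omega^q_\sigma-\omega^q_{\sigma'}\|<\|\omega^q_\sigma\|+\|\omega^q_{\sigma'}\|\le2\nu(q).$$
The middle inequality is strict because, by (6), the two vectors are linearly independent.

Finally, a crossing pair with the largest value of $\nu$ is terminal. ∎

## 6. Twists

We introduce an operation analogous to Whitney's twist of a graph along two vertices. Fix $p=\{j,l\}$. For $C\subset I\setminus p$, define a linear involution of $H$ by
$$\tau_C(v)=v+\Big(\sum_{c\in C}v_c\Big)(e_j+e_l).$$
Then $\tau_C\tau_{C'}=\tau_{C\triangle C'}$.

Let $I=C_1\sqcup C_2\sqcup p$. Let $E_r\subset\mathbb F_2^I$ consist of the vectors supported on $C_r\cup p$, and put $F_r=E_r\cap H$. Thus $F_1\cap F_2=\{0,e_j+e_l\}$. The map $\tau_{C_2}$ is the identity on $F_1$, and it exchanges the coordinates $j$ and $l$ on $F_2$.

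If some translate of $S$ lies in $F_1\cup F_2$, we call $\tau_{C_2}(S)$ a *twist* of $S$.

**Lemma 5 (gluing).** Let $K\subset F_1\cup F_2$, and suppose that both sets $K_r=K\cap F_r$ are closed. Then $\langle K\rangle\cap(F_1\cup F_2)=K$.

*Proof.* Let $R$ and $R'$ be the cells of $e_j$ and $e_l$ with respect to $K$. Let $D$ be the set of directions of $R$. Both cells are stable under setting a coordinate outside $p$ to zero.

The subcube $R\cap E_r$ is the cell of $e_j$ with respect to $K_r$, so its even points lie in $K_r$. The same holds for $R'$. Therefore
$$K^+=K\cup\big(H\cap(R\cup R')\big)$$
meets $F_1\cup F_2$ exactly in $K$. It suffices to show that $K^+$ is closed. Lemma 3 gives two facts.

**(i)** If $z\in R\cap E_r$ is odd and $z+e_d\in K_r$, then $d\in D$.

**(ii)** If $R\cap R'\cap E_r$ contains an odd point, then $R=R'$. Indeed, the $K_r$-cells of $e_j$ and $e_l$ then coincide, so $e_l\in R$. Hence their cells coincide for both $K_1$ and $K_2$.

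We now check the criterion of Lemma 3 at each odd point $z$.

*Case 1: $z\in R$.* The case $z\in R'$ is symmetric. It is enough to show that every neighbour of $z$ in $K^+$ lies in $R$. Suppose instead that $t=z+e_d\in K^+$ with $d\notin D$.

If $t\in K_r$, then $d\notin C_{3-r}$, since otherwise $z_d=1$ and $d\in D$. So $z\in E_r$, contradicting (i).

Hence $t\in R'$ and $R\neq R'$. Set to zero all, or all but one, of the nonzero coordinates of $z$ outside $p$, so as to obtain an odd point $z_0$. Then $z_0\in R\cap E_r$ for some $r$.

- If $d\notin p$, then $z_d=0$. So $z\in R'$ and $z_0\in R'$, contradicting (ii).
- If $d\in p$, then $z_0+e_d$ is an even point of $R'\cap E_r$. It lies in $K_r$, contradicting (i).

*Case 2: $z\notin R\cup R'$, and all its neighbours in $K^+$ lie in $K$.* If $z\in E_r$, these neighbours all lie in the closed set $K_r$, because $z\neq e_j,e_l$. Otherwise $z$ has at most one neighbour in each of $E_1$ and $E_2$. With at most two neighbours in $K^+$, the criterion holds trivially.

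*Case 3: $z\notin R\cup R'$, and it has a neighbour $t=z+e_d\in K^+\setminus K$.* Say $t\in R$. Then $d\notin D$ and $t\notin E_1\cup E_2$.

Suppose that also $t'=z+e_c\in K_r$. The nonzero coordinates of $t=t'+e_c+e_d$ in $C_{3-r}$ form a nonempty subset of $\{c,d\}\cap D$. This subset must be $\{c\}$. So $t+e_c$ is an odd point of $R\cap E_r$, and it has the neighbour $t'$ in direction $d$. This contradicts (i).

Thus $z$ has no neighbour in $K$. It has at most one in each of $R$ and $R'$, so the criterion again holds trivially. ∎

**Lemma 6.** A twist of $S$ satisfies (c) if and only if $S$ does. The same holds for (d).

*Proof.* Both properties are invariant under translation, so assume $S\subset F_1\cup F_2$. Put $\tau=\tau_{C_2}$.

*Property (c).* Let $K$ be the smallest subset of $F_1\cup F_2$ that contains $S$ and meets each $F_r$ in a closed set. The set $F_1\cup F_2$ contains the star of $e_j$. So by Lemmas 3 and 5, $\langle S\rangle=H$ if and only if $K=F_1\cup F_2$. The map $\tau$ preserves each $F_r$ together with its tetrahedra. Hence it preserves this condition.

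*Property (d).* Let $V_\sigma$ be the real span of the $\chi_{J_k}$, as functions on $F_1\cup F_2$. By (W3), $\dim V_\sigma=n$, and $1,y_{J_1},\dots,y_{J_{n-1}}$ is a $\mathbb Z$-basis of the integer-valued functions in $V_\sigma$.

Let $\sigma_r$ be the ordering induced on $C_r\cup p$. Define $V_{\sigma_r}$ on $F_r$ in the same way; its dimension is $|C_r|+2$. Then
$$V_\sigma=\{f:\ f|_{F_1}\in V_{\sigma_1},\ f|_{F_2}\in V_{\sigma_2}\}. \tag{7}$$
The inclusion $\subset$ is clear. Each $V_{\sigma_r}$ restricts onto all functions on the two-point set $F_1\cap F_2$. So the right side also has dimension $n$, which proves (7).

Let $\sigma_2'$ be obtained from $\sigma_2$ by exchanging $j$ with $l$ and then reversing the order. Reversal does not change the space, since complementary sets give the same character on $F_2$. The elements $j,l$ occur in the same order in $\sigma_1$ and in $\sigma_2'$. So some ordering $\sigma'$ of $I$ induces both.

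By (7), $V_\sigma\circ\tau=V_{\sigma'}$. Comparing the integer-valued functions gives
$$|\det W_\sigma(\tau S)|=|\det W_{\sigma'}(S)|.$$
Since $\tau$ is an involution, the claim follows. ∎

## 7. End of the proof of Theorem 1

**Lemma 7.** Let $S$ be a basis with a terminal pair $p$, whose cut is $(A,B)$. Then $\tau_B(S)$ is obtained from $S$ by a sequence of twists, and it has fewer crossing pairs.

*Proof. Decomposition into twists.* Fix $v^0\in S$ and put $Z_i=\{v\in S:v_i\ne v^0_i\}$. Since $S$ is a basis, these sets are nonempty and distinct. A pair is non-crossing exactly when its two sets are nested or disjoint.

Consider the graph of crossing pairs on $I\setminus p$. As $p$ is terminal, $B$ is a union of components of this graph. For a component $C$, put
$$Z_C=\bigcup_{c\in C}Z_c,\qquad \widehat C=\{d\in I\setminus p:\ Z_d\subset Z_c\text{ for some }c\in C\}.$$

Let $d\notin\widehat C\cup p$. Each $Z_c$ with $c\in C$ is contained in $Z_d$ or disjoint from it. Crossing sets intersect and $C$ is connected, so the same alternative holds for all $c\in C$.

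Thus the points of $Z_C$ agree in all coordinates outside $\widehat C\cup p$. The points of $S\setminus Z_C$ agree in all coordinates in $\widehat C$. A translation makes both common patterns zero. So $\tau_{\widehat C}$ acts on $S$ as a twist. This remains true after other maps $\tau_{C'}$ have been applied, since they change only the coordinates in $p$.

Next suppose that $d\notin C\cup p$ and $Z_d\subset Z_c$ with $c\in C$. If $d'\notin p$ crosses $d$, then $Z_{d'}$ meets $Z_c$, does not contain it, and does not cross it. So $Z_{d'}\subset Z_c$.

Hence $\widehat C$ is the union of $C$ and of components with a smaller value of $\max|Z_d|$. By induction on this value, each component is a symmetric difference of sets $\widehat{C'}$. So is $B$, and therefore $\tau_B$ is a product of twists.

*Counting crossings.* This is the standard uncrossing argument. By (5), the function $\sum_{b\in B}v_b$ on $S$ equals, up to a constant, the indicator of one of the four values of $(v_j,v_l)$. After renaming the values of these coordinates, call it $(0,1)$.

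Up to translation, $\tau_B$ then changes $(0,1)$ to $(1,0)$ and leaves the other points fixed. The new coordinates are $\max(v_j,v_l)$ and $\min(v_j,v_l)$, which do not cross.

Split $S$ into the four nonempty classes $00,01,10,11$, and consider a third coordinate $v_k$.

- If $v_k$ crosses both new coordinates, it is nonconstant on $00$ and on $11$. So it crossed both old ones.
- If $v_k$ crosses the minimum, it is nonconstant on $11$ and on the complement of $11$. It is therefore nonconstant on $00\cup01$ or on $00\cup10$, so it crossed at least one old coordinate. The maximum is symmetric.

So the number of crossing pairs decreases. ∎

**Lemma 8.** A basis with no crossing pair is a star.

*Proof.* The $n$ distinct sets $Z_i$ are pairwise nested or disjoint. Together with $S$ they form, under inclusion, a rooted tree with $n+1$ vertices. The map
$$Z\longmapsto v^0+\sum_{i:\,Z\subset Z_i}e_i$$
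embeds this tree in the cube $\mathbb F_2^I$, with edges going to edges.

Each $v\in S$ is the image of the smallest set containing it. So $n$ vertices of the tree are even. Every edge has an odd endpoint, so the one remaining vertex is adjacent to all the others. ∎

*Proof of **(d)⇒(c)**.* Let $S$ satisfy (d). As long as there is a crossing pair, Lemma 4 supplies a terminal pair. Lemma 7 then reduces the number of crossing pairs by twists, and these preserve (d) by Lemma 6.

By Lemma 8 the process ends at a star, which is a Cauchy set. By Lemma 6, $S$ is a Cauchy set too.

*The algorithm.* Reject $S$ unless it is a basis. While a crossing pair exists, look for a terminal pair. Reject if there is none, and otherwise replace $S$ by $\tau_B(S)$. Accept when no crossing pair remains.

Lemmas 4 and 6–8 show that this is correct. There are at most $\binom n2$ rounds, and each requires solving $O(n^2)$ linear systems (5) over $\mathbb F_2$. This completes the proof of Theorem 1. ∎

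## 8. The other ABS equations

*Proof of Theorem 2(3).* One direction follows from Theorem 1. For the other, let $S$ be well-posed. By (W1), we need only consider orderings ending in $0$.

Let $\sigma$ be such an ordering with $\det W_\sigma(S)\neq0$. Obtain $\sigma'$ by swapping $j=i_k$ and $l=i_{k+1}$, both nonzero. We show that
$$\rho=\frac{\det W_{\sigma'}(S)}{\det W_\sigma(S)}=\pm1 .$$
These swaps connect all orderings ending in $0$, so (d) will follow.

*Reduction to H1.* For every ABS equation and generic $\alpha$, we have
$$Q(\,\cdot\,;\alpha,\alpha)=c\,(x-x_{ij})(x_i-x_j),\qquad c\ne0$$
(see [1, §2]). Put $\alpha_i=\alpha+\varepsilon^2\beta_i$ in a local parameter. Put $x_v=b+\varepsilon\xi_v$ if $v_0=0$, and $x_v=w+\varepsilon\xi_v$ if $v_0=1$. As $\varepsilon\to0$,
$$\varepsilon^{-2}Q\to c(\xi-\xi_{ij})(\xi_i-\xi_j)+(\beta_i-\beta_j)\,g,\qquad g=\partial_{\alpha_i}Q(b,w,w,b;\alpha,\alpha).$$
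Inspection of the list shows that $g$ is symmetric in $b,w$ and is not identically zero. After rescaling the $\beta_i$, the limit is H1, that is, dpKdV.

Regular preimages persist under perturbation. So it suffices to show that, if $\rho\neq\pm1$, then H1 with suitable labels has two finite nonsingular solutions on the cube that are regular preimages of the same point under $\Phi$.

*The case of H1.* The equation is $(x_{im}-x)(x_i-x_m)=\alpha_i-\alpha_m$. Let the $a_i$ be positive powers of $M$, with exponents strictly increasing along $\sigma$ except that $a_j=a_l$. Put $\alpha_j=a_l^2+1$, and $\alpha_i=a_i^2$ for $i\ne j$. Substitute
$$x_v=\sum_{i\ne0,j,l}a_iv_i+a_l\,y_{\{j,l\}}(v)+\xi_v .$$

On the $\{j,l\}$-squares the equation becomes $(\xi_{jl}-\xi)(\xi_j-\xi_l)=1$. On any other square, with $m$ preceding $i$, it tends to $\xi_{im}+\xi_i=\xi_m+\xi$ as $M\to\infty$.

Put $\chi=\chi_{J_{k-1}}\chi_j$ and $\chi'=\chi_{J_{k-1}}\chi_l$. The limit system has the nonsingular solutions
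$$\xi=\sum_{\substack{0\le m<n\\ m\ne k}}t_m\chi_{J_m}+\zeta(\chi+\chi')+\frac{\chi-\chi'}{16\zeta},\qquad t_m\in\mathbb C,\ \zeta\in\mathbb C^* .$$
They are distinct for distinct $(t,\zeta)$, and each is determined by its values on the star. So $(t,\zeta)$ are coordinates on an open set of star values, and on this set $\Phi$ converges locally uniformly.

On $S$, we have $\chi'=\rho\chi$ modulo the other $\chi_{J_m}$. Prescribing $\xi|_S$ therefore amounts to prescribing
$$(1+\rho)\zeta+\frac{1-\rho}{16\zeta},$$
after which the $t_m$ are determined. If $\rho\neq\pm1$, a generic value of this function is taken at two simple points $\zeta\neq0$. These two regular preimages persist for large $M$, as required. ∎

## 9. Examples

**Connected data.** Let $P$ be a connected subgraph without multiple edges. If every strip meets $P$ once, then $P$ is a tree with $n$ vertices. The first-crossing argument of Section 3, applied to a walk in $P$, shows that $V(P)$ is a Cauchy set.

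A strip missing $P$ gives a constant coordinate. A strip meeting $P$ twice gives an affine dependence among the codes. In both cases $V(P)$ is not a basis. So for connected data, Theorem 1 reduces to the Adler–Veselov criterion.

**A well-posed set with no explicit first step.** In the grid $\{0,1,2,3\}^2$, take
$$S=\{(0,0),(2,0),(0,2),(1,1),(3,1),(3,2),(3,3)\}.$$
No face contains three points of $S$. Let $c$ be the code of $(1,1)$. Let $a,a',b,b'$ be the strips to its left, to its right, below it and above it.

The points $c$, $c+e_a+e_b$ and $c+e_{a'}+e_b$ give $c+e_a+e_{a'}$. Together with $c$ and $c+e_a+e_{b'}$, this gives the code $c+e_{a'}+e_{b'}$ of $(2,2)$. The faces then give all remaining vertices of the grid. So $S$ is a Cauchy set, and it is well-posed for every ABS equation.

**One ordering is not enough.** In the grid $\{0,1,2\}^2$, with the same names for the strips, take
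$$S=\{(0,1),(0,0),(2,0),(2,2),(1,2)\}.$$
The ordering $(a,a',b,b',0)$ gives determinant $\pm1$, while $(a,b,a',b',0)$ gives $\pm3$. By Theorems 1 and 2(3), this set is not well-posed for any ABS equation with generic labels.
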